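\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\numberwithin{equation}{section}

\begin{document}
\title{An A'Campo formula for wild monodromy}
\author{Claude}
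\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicaise's A'Campo formula computes the tame part of the cohomology of
a variety over a discretely valued field from an $sncd$-model. We
compute the wild part, in every dimension and in equal and mixed
characteristic, under explicit conditions on the logarithmic critical
points of the model. For Morse models, we obtain a closed formula for
the monodromy zeta function of the full cohomology in terms of
multiplicities and Euler characteristics of strata. We also prove
Saito's criterion for cohomological tameness in arbitrary dimension,
and bound the error term in the trace formula, for all models with
finitely many critical points.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a complete discrete valuation ring whose residue field $k$
is algebraically closed of characteristic $p>0$. Write $K$ for its
fraction field, $G$ for the absolute Galois group of $K$, and $P$ for
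the wild inertia group. To a smooth and proper $K$-variety $X$ of
dimension $n$ and an element $\sigma$ of $G$, we attach the zeta
function
$$\zeta_X(\sigma;T)=\prod_{i\geq 0}
\det\bigl(T-\sigma\,|\,H^i(X_{K^s},\Q_\ell)\bigr)^{(-1)^{i+1}}.$$
Suppose that $X$ has an $sncd$-model $\X$, with special fiber
$\sum_{i\in I}N_iE_i$. If $\sigma$ lifts a topological generator
$\varphi$ of $G/P$, then by Nicaise's analog \cite[2.6.2]{Ni} of
A'Campo's formula \cite{AC}, the $P$-invariant part of the cohomology
contributes the factor $\prod_i(T^{N_i'}-1)^{-\chi(E_i^o)}$. Here $N'$
is the prime-to-$p$ part of $N$. The subject of Section \ref{sec-ac}
is the remaining factor.

This factor is supported on the set $\Sigma$ of \emph{critical points}
of $\X$, the zeros of the logarithmic differential of a uniformizer.
We determine the wild nearby cycles, as a representation of $G$, at
two kinds of critical points. At a \emph{transversal} point, they are
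a Kloosterman transform of the vanishing cycles of an explicit
function on a stratum of the special fiber, however singular that
function may be. At a \emph{simple} point on a single component, they
come from an explicit finite extension of $K$. If $\Sigma$ is finite
and consists of such points, this gives $\zeta_X(\sigma;T)$ for every
$\sigma$ in $G$ (Theorem \ref{thm-main}).

We call $\X$ a \emph{Morse model} if all critical points are both
transversal and simple. Log smooth models are Morse, and for odd $p$
so are their general complete intersections of large degrees
(Proposition \ref{prop-bertini}). Let $I_p$ be the set of $i$ with
$p\,|\,N_i$. For $\emptyset\neq J\subset I_p$, put
$$m_J=\sum_{j\in J}(N_j-N_j'),\qquad
E_J^*=\bigcap_{j\in J}E_j\setminus\bigcup_{i\notin I_p}E_i.$$
If $\X$ is Morse and $\sigma$ is a lift of $\varphi$ of pro-order
prime to $p$, our result reads
\begin{equation}\label{eq-closed}
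\zeta_X(\sigma;T)=\prod_{i\in I}(T^{N_i'}-1)^{-\chi(E_i^o)}
\prod_{\emptyset\neq J\subset I_p}
\left(\frac{T^{m_J+m_J'}-1}{T^{m_J'}+(-1)^n}\right)^{(-1)^{|J|}\chi(E_J^*)}
\end{equation}
(Corollary \ref{cor-closed}). In contrast with the tame case,
intersections of components contribute. Some hypothesis is needed,
since in general $\zeta_X(\sigma;T)$ is not determined by the special
fiber (Section \ref{subsec-ex}). We do not obtain a formula at
critical points other than those listed in Theorem \ref{thm-main}.

In the last two sections we only assume that $\Sigma$ is finite. In
Section \ref{sec-saito}, we show that $X$ is then cohomologically tame
if and only if $\chi(E_i^o)=0$ for all $i\in I_p$. This is a
higher-dimensional form of Saito's criterion for curves \cite{Sa}. In
Section \ref{sec-trace}, we deduce a positive answer to
\cite[Question 4.2.4]{Ni} for these models.

The closest earlier results are the following. Nakayama \cite{Na}
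proved that log smooth models have tame nearby cycles, and Smeets
\cite{Sm} established the A'Campo formula and the trace formula for
them. For arbitrary $sncd$-models, Kato and Saito \cite{KS} computed
one numerical invariant of the wild part, its Swan conductor. Chuang
\cite{Ch} recently gave a Picard--Lefschetz formula for diagonal
singularities, in a setting where the monodromy is tame. We use the
theorems of Nicaise and Nakayama as input. Our local computation rests
on Katz's hypergeometric sheaves \cite{Ka1,Ka2} and on a
Thom--Sebastiani argument in the style of Deligne and Illusie
\cite{Il3}. The passage to mixed characteristic follows an idea of
Scholze \cite{Sc1} and Hattori \cite{Ha}, namely, to tilt a tubular
neighbourhood.

\subsection*{Notations}
We fix a uniformizer $\pi$ and a prime $\ell\neq p$. Coefficients are
in $\Lambda=\overline{\Q}_\ell$ unless stated otherwise, and we omit
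Tate twists. The case of a henselian ring $R$ reduces to ours by
completion. We denote by $C$ the completion of $K^s$, and by $K(e)$
the tame extension of degree $e$.

For $a\in\Q$, we let $\theta_a$ be the tame character that sends
$\sigma$ to the residue class of $\sigma(\pi^a)/\pi^a$, viewed in
$\Lambda$ through a fixed embedding of the roots of unity of $k$. It
is trivial if and only if $a\in\Z[1/p]$. We write $G^v$ for the upper
ramification groups. A representation $V$ of $G$ splits as
$V^P\oplus V^w$, and $V^w=\bigoplus_{v>0}V_v$, where $V_v$ has all its
breaks equal to $v$. Likewise, $R\psi=R\psi^t\oplus R\psi^w$. We will
use the following description of $G^v$; see \cite{De,AS}.
\begin{itemize}
\item[(H)] If $g$ is a separable Eisenstein polynomial over $R$ and
$v\in\Q_{>0}$, then $\{|g|\leq|\pi|^{1+v}\}$ is, over $C$, a disjoint
union of closed discs. The sets of roots of $g$ in these discs are the
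$G^v$-orbits.
\end{itemize}

\section{The wild monodromy zeta function}\label{sec-ac}
\subsection{Critical points}\label{subsec-crit}
An $sncd$-model is a regular flat separated $R$-scheme $\X$ of finite
type whose special fiber $\X_s=\sum_{i\in I}N_iE_i$ has strict normal
crossings. We always assume that its generic fiber $X$ is smooth and
of pure dimension $n$. For $\emptyset\neq J\subset I$, we set
$E_J=\bigcap_{j\in J}E_j$ and
$E_J^o=E_J\setminus\bigcup_{i\notin J}E_i$.

Let $J\subset I_p$, and let $x_j$ be a local equation for $E_j$. The
form
$$\omega_J=d\log\Bigl(\pi\prod_{j\in J}x_j^{-N_j}\Big|_{E_J}\Bigr)$$
does not depend on the $x_j$, because a change of equations multiplies
the argument by a $p$-th power. It is a logarithmic form on $E_J$ with
residue $N_i$ along $E_i\cap E_J$, for $i\notin J$. In particular, it
is regular on $E_J^*$.

A point of $E_J^o$ is \emph{critical} if $J\subset I_p$ and $\omega_J$
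vanishes there. We denote by $\Sigma$ the set of critical points. For
$i\in I_p$, the set $\Sigma\cap E_i$ is the zero locus of
$\omega_{\{i\}}$ as a section of
$\Omega^1_{E_i}(\log(E_i\setminus E_i^o))$. Thus $\Sigma$ is closed.

Let $\xi$ be a closed point of $E_J^o$, and put $r=|J|$ and
$d=n+1-r$. Extend $(x_j)_{j\in J}$ to a regular system of parameters
at $\xi$ by adding $y_1,\ldots,y_d$. The resulting map to $\A_R^{n+1}$
is unramified at $\xi$. Hence a neighbourhood of $\xi$ is the
hypersurface
$$f=\pi,\qquad f=u\prod_{j\in J}x_j^{N_j},$$
in an affine \'etale $\A_R^{n+1}$-scheme $\mathscr P$, with $u$ a unit
on $\mathscr P$. We call $(\mathscr P,f)$ a \emph{chart}, and we put
$a_j=u^{-1}\partial u/\partial x_j$.

\begin{definition}
A closed critical point $\xi\in E_J^o$ is transversal if
$a_j(\xi)\neq0$ for all $j\in J$. It is simple if it is a simple zero
of $\omega_J$; this is automatic if $d=0$. It is a Morse point if it
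is both transversal and simple.
\end{definition}
Transversality does not depend on the chart. Indeed, $p$ lies in
$\mathfrak m_\xi^2$, so multiplying $u$ by a $p$-th power does not
change the class of $\sum a_j(\xi)x_j$ in
$\mathfrak m_\xi/\mathfrak m_\xi^2$. Near a transversal point, we
define a unit on $E_J$ by
\begin{equation}\label{eq-kappa}
\kappa=u\prod_{j\in J}\bigl(-N_j'/a_j\bigr)^{N_j}\Big|_{E_J}.
\end{equation}
It satisfies $d\log\kappa=\omega_J$. We write $\Phi^i_\xi$ for the
$i$-th group of vanishing cycles of $\kappa:E_J\to\Gm$ at $\xi$. It is
a representation of the inertia group of $\Gm$ at $\kappa(\xi)$. If
$d=0$, then $\Phi_\xi^{-1}=\Lambda$.

\begin{lemma}\label{lemm-count}
If $\X$ is a proper Morse model and $\emptyset\neq J\subset I_p$, then
$E_J^o$ contains exactly $(-1)^{n+1-|J|}\chi(E_J^*)$ critical points.
\end{lemma}
\begin{proof}
View $\omega_J$ as a section of
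$\Omega^1_{E_J}(\log(E_J\setminus E_J^*))$. Its residues along the
boundary are non-zero. A zero in $E_{J'}^o$ with $J'\supsetneq J$
would be a critical point at which $a_j$ vanishes for
$j\in J'\setminus J$. So the zeros are the critical points in $E_J^o$.
They are simple, and their number is the degree of the top Chern
class.
\end{proof}

\begin{prop}\label{prop-bertini}
Assume that $p$ is odd, $n\geq1$, $\X$ is projective and $\Sigma$ is
finite. Then a hypersurface of sufficiently large degree with general
reduction cuts out a Morse model in $\X$.
\end{prop}
\begin{proof}
In large degree, the equations $h$ generate the $2$-jets at all closed
points of $\X_s$. A general hypersurface avoids $\Sigma$ and is
transversal to all strata. Let $\xi\in E_J^o\setminus\Sigma$ with
$J\subset I_p$. Since $\pi\in\mathfrak m_\xi^3$, the $2$-jets on $\X$
and on $\X_s$ agree at $\xi$. We can choose the parameters so that $u$
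is a constant times $1+y_1$. A transversal section $h=0$ is critical
at $\xi$ if and only if $h(\xi)$ and the coefficients of
$y_2,\ldots,y_d$ in $h$ vanish. These are $d$ linear conditions.
Solving for $y_1$, we see that $\xi$ is then Morse if the coefficients
of the $x_j$ and the Hessian of $h$ in $y_2,\ldots,y_d$ are non-zero.
So the bad jets have codimension $>d=\dim E_J$, and a general $h$
avoids them.

At a Morse point, the elements $N_j+x_ja_j$ and
$\partial u/\partial y_l$ generate the maximal ideal. Hence no
singular point of the generic fiber specializes to a Morse point, and
the generic fiber of the section is smooth.
\end{proof}

\subsection{Wild nearby cycles}
We use Nakayama's theorem in the following form; see \cite[3.2]{Na}
and \cite[\S8]{Il2}. The version with $j_!$ follows from the one with
$Rj_*$ by duality \cite[4.2]{Il1}.
\begin{itemize}
\item[(N)] Let $\Y$ be log smooth over $R$, let $j:U\to\Y_K$ be the
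locus where the log structure is trivial, and let $\cL$ be a Kummer
sheaf of order prime to $p$ attached to a unit on $U$. Then
$R\psi^w(j_!\cL)=0$.
\end{itemize}
We also recall that the stalk of $R\psi(\Lambda)$ at a closed point is
the cohomology of the analytic Milnor fiber, and so depends only on
the completed local ring \cite[3.5]{Be}.

\begin{lemma}\label{lemm-support}
The complex $R\psi^w_\X(\Lambda)[n]$ is a perverse sheaf supported on
$\Sigma$. In particular, at an isolated point of $\Sigma$, the stalk
of $R\psi^w_\X(\Lambda)$ lies in degree $n$.
\end{lemma}
\begin{proof}
It is a direct summand of a perverse sheaf \cite[4.5]{Il1}. Let $\xi$
be non-critical. If some $N_j$ with $j\in J$ is prime to $p$, we can
absorb $u$ into $x_j$ \'etale locally. Otherwise we can take
$u-u(\xi)$ as one of the $y_l$. In both cases $\X$ is log smooth at
$\xi$ by \cite[3.5]{Kato}, and (N) applies.
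\end{proof}

\subsection{Kloosterman representations}
In this subsection and the next, $R=k[[t]]$ and $\pi=t$. Let $\cA$ be
the Artin--Schreier sheaf attached to a non-trivial character of
$\mathbb F_p$. For $\alpha\in\Q$, let $\cL_\alpha$ be the Kummer sheaf
on $\Gm$ that induces $\theta_\alpha$ at $0$. We write $\cG(h)$ for the
pullback of a sheaf $\cG$ by a function $h$.

A totally wild representation of $G$ of dimension $m$ and Swan
conductor $1$ is irreducible, has break $1/m$, and is induced from
$K(m')$ \cite[1.14]{Ka1}. It is therefore invariant under twisting by
$\theta_{a/m}$ for $a\in\Z[1/p]$. By Clifford theory, it is determined
by its determinant and its restriction to $P$. For $m\geq2$, the
Kloosterman sheaf $\Kl_m$ on $\Gm$ has rank $m$ and trivial
determinant, and its monodromy at $\infty$ is of this type \cite{Ka1}.
So we have such a representation $\Kl_m(c/t)$ for every $c\in k^*$.

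Let $\Hyp(\alpha_1,\ldots,\alpha_a;\beta_1,\ldots,\beta_b)$ be the
multiplicative $!$-convolution of the complexes
$\cA(t)\otimes\cL_{\alpha_i}[1]$ and
$\cA(-1/t)\otimes\cL_{\beta_j}[1]$. If $b>a$, it is $\mathcal H[1]$
for a lisse sheaf $\mathcal H$ of rank $b$. This sheaf is tame at
$\infty$, with constituents $\cL_{\beta_j}$. At $0$, its tame part has
constituents $\cL_{\alpha_i}$, and its wild part has Swan conductor
$1$ \cite[8.4.2, 8.4.11]{Ka2}. We write $\equiv$ for equality in the
Grothendieck group of $\Gm$ modulo constant sheaves. This relation is
compatible with convolution, and
\begin{equation}\label{eq-11}
\Hyp(0;\alpha)\equiv j_!\cL_\alpha(t-1)[1].
\end{equation}
In particular, $\Hyp(0;0)$ is congruent to the unit for convolution.

\begin{lemma}\label{lemm-hyp}
If $m=b-a\geq2$, then the wild part of $\mathcal H$ at $0$ is
$$\Kl_m((-1)^m/t)\otimes\theta_{(\sum\beta_j-\sum\alpha_i)/m}.$$
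\end{lemma}
\begin{proof}
The break of $\det\mathcal H$ at $0$ is an integer and at most $1/m$.
So $\det\mathcal H$ is tame, and equals $\cL_{\sum\beta_j}$ by the
description at $\infty$. Hence the two representations have the same
determinant.

By Vidal's theorem \cite{Vi}, the restriction to $P$ of the virtual
representation $R\Gamma_c(U_{K^s},\cG)$ does not change when the sheaf
$\cG$ on a $K$-variety $U$ is twisted by a character of finite order
prime to $p$. Applying this to the generic fiber of the convolution
map, we may take all $\alpha_i$ and $\beta_j$ to be zero when comparing
the restrictions to $P$. By \eqref{eq-11}, we may then take $a=0$. In
that case $\mathcal H=\Kl_m((-1)^m/t)$ by definition.
\end{proof}

Fix positive multiples $N_1,\ldots,N_r$ of $p$ such that
$m=\sum(N_j-N_j')\geq2$. Put $U=\A^1_k\setminus\{0,-1\}$ and
$$\lambda=\prod_{j=1}^r(-N_j')^{N_j}\in\mathbb F_p^*,\qquad
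g=\prod_{j=1}^rx_j^{N_j}(1+x_j),\qquad h=(1+x_0)g.$$
We view $g$ and $h$ as maps $U^r\to\Gm$ and $U^{r+1}\to\Gm$.

\begin{lemma}\label{lemm-belyi}
The wild parts at $0$ of $Rg_!\Lambda$ and of $Rh_!\cL_\alpha(x_0)$
have classes
$$(-1)^{r-1}[\Kl_m(\lambda/t)\otimes\theta_{r/2m}]\quad\text{and}\quad
(-1)^{r}[\Kl_m(\lambda/t)\otimes\theta_{(2\alpha+r)/2m}].$$
\end{lemma}
\begin{proof}
First consider one factor $g_N=x^N(1+x)$. We use a substitution
familiar from finite hypergeometric sums \cite{BCM}. Let $\mathcal C$
be the direct image with compact supports of $\cA(z_1+z_2-z_3)[3]$
under $z_1^Nz_2z_3^{-N-1}:\Gm^3\to\Gm$. Set $z_1=-z_3x$ and
$z_2=z_3s$. The sheaf becomes $\cA(z_3(s-1-x))$ and the map becomes
$(-1)^Nx^Ns$. Integrating over $z_3$ gives
$$\mathcal C((-1)^Nt)\equiv g_{N!}\Lambda[1].$$
On the other hand, $[p]_*\cA\cong\cA$, and for $e$ prime to $p$ we
have
$$[e]_*\cA[1]\cong\Hyp(0,1/e,\ldots,(e-1)/e;\emptyset)(t/e^e)$$
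by \cite[5.6.2]{Ka1}. Since $N+1=1$ in $k$, it follows that
$g_{N!}\Lambda[1]$ is congruent to
$$\Hyp\bigl(0,(i/N')_{0\leq i<N'};(i/(N+1))_{0\leq i\leq N}\bigr)
\bigl((-1)^Nt/(N')^{N'}\bigr).$$
Here $\sum\beta_j-\sum\alpha_i=(N-N'+1)/2$.

Now $Rg_!\Lambda[r]$ is the convolution of these complexes for
$N=N_1,\ldots,N_r$, and $Rh_!\cL_\alpha(x_0)[r+1]$ has the additional
factor \eqref{eq-11}. We conclude by Lemma \ref{lemm-hyp}, using that
$m/2\in\Z[1/p]$ and that
$(-1)^m\prod_j(-1)^{N_j}(N_j')^{N_j'}=\lambda$.
\end{proof}

Let $z$ be the coordinate on $\Gm$, let $c\in k^*$, and let $\phi$ be
a representation of the inertia group at $z=c$. We regard $\phi$ as a
sheaf on the punctured henselization of $\Gm$ at $c$, and define its
\emph{Kloosterman transform} by
$$\cF_{m,c}(\phi)=
R^1\psi^w_{\Gm\times R}\bigl(j_!\phi(z)\otimes\Kl_m(z/t)\bigr)_c.$$
This is a form of local multiplicative convolution; compare \cite{RL}.

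\subsection{Transversal points in equal characteristic}
\begin{prop}\label{prop-equal}
Let $\xi\in E_J^o$ be a transversal critical point with $m=m_J\geq2$,
and put $c=\kappa(\xi)$. Then
$$R^i\psi^w_\X(\Lambda)_\xi\cong
\cF_{m,c}(\Phi_\xi^{i-r})\otimes\theta_{r/2m}$$
for all $i$. The functor $\cF_{m,c}$ is exact, and it sends
$\cL_\alpha(z-c)$ to $\Kl_m(c/t)\otimes\theta_{\alpha/m}$.
\end{prop}
\begin{proof}
\emph{Step 1: a normal form.} In
$\widehat{\mathcal O}_{\X,\xi}=k[[x_j,y_l]]$ we have
$t=u\prod x_j^{N_j}$. Fix $j$, put $x=x_j$ and $N=N_j$, and write
$u=u_0(1+ax+bx^2)$, where $u_0$ and $a$ are units that do not involve
$x$. We look for $w$ such that
$$(1+xw)^N(1+ax+ax^2w)=1+ax+bx^2.$$
Subtract $1+ax$ and divide by $x^2$. Modulo the maximal ideal, the
equation becomes $aw+\binom N2w^2=b$, and $\binom N2=0$ unless $p=2$.
It is separable, so Hensel's lemma gives $w$. For the new coordinate
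$\tilde x=ax(1+xw)$ we have
$$ux^N=u_0a^{-N}\tilde x^N(1+\tilde x).$$
The unit $u_0a^{-N}$ has the same logarithmic derivatives as $u_0$, so
we can treat the other variables in the same way. We arrive at
$t=\lambda^{-1}\kappa(y)g(\tilde x)$. We may therefore replace $\X$ by
the scheme $g(x)=\lambda t/\kappa(y)$.

\emph{Step 2: integration over $x$.} Endow $(\PP^1)^r$ with the log
structure given by the complement of $U^r$. The logarithmic form
$d\log g=\sum dx_j/(1+x_j)$ vanishes only at the origin. On a log
blow-up $B$ of $(\PP^1)^r$ that is an isomorphism near the origin, $g$
extends to a proper map $\bar g:B\to\PP^1$. This map is log smooth
outside the origin \cite[3.12]{Kato}.

Let $E$ be any smooth $k$-variety with a unit $\kappa$. Let $\cG$ be
either the constant sheaf on $E$ or the extension by zero of a Kummer
sheaf along a smooth divisor. The scheme
$$\Y=\{\bar g=\lambda t/\kappa\}\subset B\times E_R$$
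is proper over $E_R$, and log smooth over $E_R$ outside
$\{0\}\times E$. Apply (N) to the pullback of $\cG$, extended by zero
from the part of $\Y$ over $U^r$. By proper base change, we find
\begin{equation}\label{eq-push}
R\psi^w_\Y(\cG)_{(0,e)}\cong
R\psi^w_{E_R}\bigl(\cG\otimes(Rg_!\Lambda)(\lambda t/\kappa)\bigr)_e
\end{equation}
for every $e\in E(k)$. Take first for $E$ a point. Lemmas
\ref{lemm-support} and \ref{lemm-belyi} then show that the wild part of
$Rg_!\Lambda$ at $0$ is $\Kl_m(\lambda/t)\otimes\theta_{r/2m}[1-r]$.

For general $E$, the unit $\kappa$ has all prime-to-$p$ roots on the
strict localization at $e$. There, $\cL_a(\lambda t/\kappa)$ is the
pullback of $\theta_a$. Moreover, $R\psi(\cG)=\cG$ because $\cG$ is
defined over $k$. So the tame part of $Rg_!\Lambda$ does not contribute
to \eqref{eq-push}, and
\begin{equation}\label{eq-push2}
R\psi^w_\Y(\cG)_{(0,e)}\cong
R\psi^w_{E_R}\bigl(\cG\otimes\Kl_m(\kappa/t)\bigr)_e
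\otimes\theta_{r/2m}[1-r].
\end{equation}

\emph{Step 3: the transform.} Take $E=\Gm$ and $\kappa=z$. Then $\Y$
has no critical point on $\{0\}\times E$, so \eqref{eq-push2} gives
\begin{equation}\label{eq-van}
R\psi^w(\Kl_m(z/t))=0.
\end{equation}
Extend $\phi$ to a lisse sheaf on $\Gm\setminus\{c\}$, for instance by
the Katz--Gabber extension. Then
$R\psi^w(j_!\phi\otimes\Kl_m(z/t))[1]$ is perverse, and it is supported
at $c$ by \eqref{eq-van}. Thus only $R^1\psi^w$ can be non-zero, and
$\cF_{m,c}$ is exact.

To compute the transform of a Kummer sheaf, we may assume that
$c=\lambda$, after rescaling $z$ and $t$. Put $z=\lambda(1+x_0)$ and
$\cG=j_!\cL_\alpha(x_0)$, so that $\Y$ has equation $h=t$. The form
$d\log h=\sum_{j=0}^rdx_j/(1+x_j)$ also vanishes only at the origin.
Compactifying $h$ as in Step 2 and using (N), we see that the left
side of \eqref{eq-push2} at $e=c$ is the wild part of
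$Rh_!\cL_\alpha(x_0)$ at $0$. Lemma \ref{lemm-belyi} now gives the
stated value.

\emph{Step 4: integration over $y$.} Return to the original $E$ and
$\kappa$, and consider the map of strict localizations
$\kappa_\xi:E_{(\xi)}\to(\Gm)_{(c)}$. The cone of
$\Lambda\to R\kappa_{\xi*}\Lambda$ has cohomology sheaves
$j_!\Phi^i_\xi$. Over a regular curve, nearby cycles commute with
arbitrary base change \cite[2.1]{Or}; see also \cite[\S1]{Il3}. Hence
the direct image of $\Lambda$ under
$(E_R)_{(\xi)}\to(\Gm\times R)_{(c)}$ is the pullback of
$R\kappa_{\xi*}\Lambda$. By the projection formula,
$$R\psi^w_{E_R}(\Kl_m(\kappa/t))_\xi\cong
R\psi^w\bigl(R\kappa_{\xi*}\Lambda\otimes\Kl_m(z/t)\bigr)_c.$$
By Step 3, the right side has cohomology $\cF_{m,c}(\Phi_\xi^{i-1})$ in
degree $i$. Together with \eqref{eq-push2}, this finishes the proof.
\end{proof}

\subsection{Transversal points in mixed characteristic}
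Assume that $K$ has characteristic zero. Choose compatible $p$-power
roots of $\pi$, and let $t$ be the corresponding element of the tilt
$C^\flat$. The Galois group $G_\flat$ of $k((t))$ is identified with
that of $K(\pi^{1/p^\infty})$. The Herbrand function of
$K(\pi^{1/p^\infty})/K$ is the identity on $[0,1]$. By
\cite[3.3.6]{Wi}, we obtain an isomorphism
\begin{equation}\label{eq-close}
G_\flat/G_\flat^1\cong G/G^1
\end{equation}
that respects the upper numbering and the characters $\theta_a$.

Let $\mathscr P$ be affine and \'etale over an affine space over $R$,
and let $f$ be a unit $u$ times a monomial $x^N$ in the coordinates.
Let $\bar f$ be its reduction, viewed on
$\mathscr P^\flat=\mathscr P_s\times_kk[[t]]$. In the adic generic
fibers over $C$ and $C^\flat$ of the formal completions of
$\mathscr P$ and $\mathscr P^\flat$, consider
$$\cU=\{|f/\pi-1|\leq|\pi|^{3/4}\},\qquad
\cU^\flat=\{|\bar f/t-1|\leq|t|^{3/4}\}.$$
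The action of $G$ on $C^\flat$ preserves $\cU^\flat$, because
$\sigma(t)/t\equiv1$ modulo $t$. In the next two proofs, cohomology
has coefficients in $\Z/\ell^s$.

\begin{lemma}\label{lemm-tilt}
There is a $G$-equivariant isomorphism
$H^*(\cU)\cong H^*(\cU^\flat)$, functorial in $\mathscr P$.
\end{lemma}
\begin{proof}
Adjoining all $p$-power roots of the coordinates gives a perfectoid
cover $\cU_\infty\to\cU$. Since
$\mathcal O_C/\pi=\mathcal O_{C^\flat}/t$, the corresponding cover of
$\mathscr P$ tilts to the perfection of $\mathscr P^\flat$, and
$\bar u^\sharp\equiv u$ modulo $\pi$ \cite[\S\S5--6]{Sc1}. Both
inequalities force $|x^N|=|\pi|$. On that locus,
$(\bar f/t-1)^\sharp\equiv f/\pi-1$ modulo $\pi$. So $\cU_\infty$ tilts
to the perfection of $\cU^\flat$, and
$H^*(\cU_\infty)=H^*(\cU^\flat)$.

The space $\cU$ is the quotient of each finite layer of the tower by a
$p$-group. By \cite[7.18]{Sc1}, we have
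$H^*(\cU)=H^*(\cU_\infty)^\Delta$, where $\Delta$ is a power of
$\Z_p(1)$. An element of $\Delta$ acts on $\cU^\flat$ by multiplying
each coordinate by some $\epsilon\equiv1$ modulo $t$. Scalings of this
kind lift uniquely to automorphisms of the \'etale chart that are
congruent to the identity, and they preserve $\cU^\flat$. The scalings
by $1+\tau(\epsilon-1)$, with $|\tau|\leq1$, connect our element to the
identity. Since cohomology is invariant under products with a closed
disc, $\Delta$ acts trivially.
\end{proof}

\begin{prop}\label{prop-mixed}
Let $\xi\in E_J^o$ be a transversal critical point with $m_J\geq2$, let
$(\mathscr P,f)$ be a chart, and let
$\X^\flat=\{\bar f=t\}\subset\mathscr P^\flat$. Then $G^1$ acts
trivially on $R^i\psi_\X(\Lambda)_\xi$, the group $G_\flat^1$ acts
trivially on $R^i\psi_{\X^\flat}(\Lambda)_\xi$, and these two
representations correspond under \eqref{eq-close}.
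\end{prop}
\begin{proof}
We may assume that all $a_j$ are units on $\mathscr P$. Let
$Y\subset\cU$ and $Y^\flat\subset\cU^\flat$ be defined by $f=\pi$ and
$\bar f=t$.

We first show that $H^*(\cU)\to H^*(Y)$ is bijective. Since
$\sum N_j\geq3$, the rational subsets
$\cU_j=\{|x_j|\geq|\pi|^{1/3}\}$ cover $\cU$. For $|w|<1$, the lifted
scaling $x_j\mapsto(1+w)x_j$ multiplies $f$ by
$$1+\delta w+w^2e(w),\qquad\delta=N_j+x_ja_j,$$
where $e$ is a power series with integral coefficients. On $\cU_j$ we
have $|\delta|=|x_j|$, so that $|\delta|^2>|\pi|^{3/4}$. By Hensel's
lemma, each point of $\cU_j$ is moved into $Y$ by a unique $w$ with
$|x_jw|\leq|\pi|^{3/4}$, and this $w$ is an analytic function on
$\cU_j$. Hence $\cU_j$ is the product of $Y\cap\cU_j$ and a closed
disc. The scalings preserve all $|x_i|$, so the same holds for
intersections of the $\cU_j$. The claim follows by Mayer--Vietoris. In
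the same way $H^*(\cU^\flat)=H^*(Y^\flat)$. Lemma \ref{lemm-tilt} now
gives a $G_\flat$-equivariant isomorphism
$H^*(Y)\cong H^*(Y^\flat)$.

Next, $\bar f$ maps $\cU^\flat$ to the disc
$D=\{|\tau/t-1|\leq|t|^{3/4}\}$ over $C^\flat$. This map is the base
change of the adic generic fiber of $\X^\flat$ along
$k((t))\to\mathcal O(D)$, $t\mapsto\tau$. By quasi-compact base change
\cite[17.6]{Sc2}, its higher direct images $\mathcal H^i$ are the
pullbacks of the finite $G_\flat$-modules $H^i(Y^\flat)$. Let $k((w))$
be a Galois extension of $k((t))$ that trivializes these modules, and
write $t=\gamma(w)$. It pulls back to the covering
$$D'=\{|\gamma(w)-t|\leq|t|^{7/4}\}\to D.$$
The series $\gamma(w)-t$ is a unit times an Eisenstein polynomial. By
(H), the monodromy group of $D'\to D$ is the image of $G_\flat^{3/4}$.
Every class in $H^i(Y^\flat)$ extends to $\cU^\flat$, hence to a
section of $\mathcal H^i$. So $G_\flat^{3/4}$ acts trivially on
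$H^i(Y^\flat)$, and $\mathcal H^i$ is constant.

It follows that we have $G$-equivariant maps
$$H^i(Y)\cong H^i(\cU^\flat)=H^0(D,\mathcal H^i)\subset
H^0(D',\mathcal H^i),$$
where $G$ acts on the last group through its action on $\pi_0(D')$. We
can truncate $\gamma$ to a polynomial without changing $D'$. Then $D'$
has the form $\cU^\flat$ for a chart in one variable. By Lemma
\ref{lemm-tilt} and (H), $G^{3/4}$ acts trivially on $\pi_0(D')$, and
therefore on $H^i(Y)$.

Finally, $H^*(Y)$ and $H^*(Y^\flat)$ are the hypercohomology groups of
the nearby cycles on the special fiber of the chart
\cite[3.5.13]{Hu}. We pass to the limit over \'etale neighbourhoods of
$\xi$ in $\mathscr P$, and then over $s$.
\end{proof}

The models $\X$ and $\X^\flat$ have the same function $\kappa$. We use
\eqref{eq-close} to view $\cF_{m,c}(\Phi^i_\xi)$ and $\Kl_m(c/t)$ as
representations of $G$, and we denote the latter by $\Kl_m(c/\pi)$.
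With this convention, the stalk formula in Proposition
\ref{prop-equal} holds for every $R$.

\subsection{Simple points on a single component}
Let $R$ be arbitrary again, and let $\xi\in E_i^o$ be a simple critical
point, not necessarily transversal. Choose a chart $f=ux^N$. The
elements $x$ and $\partial u/\partial y_l$ form a regular system of
parameters at $\xi$. So
$$\widehat{\mathcal O}_{\X,\xi}/
(\partial u/\partial y_1,\ldots,\partial u/\partial y_n)$$
is the valuation ring $\mathcal O_L$ of an extension $L$ of $K$ of
degree $N$, with uniformizer $x$. We call $L$ the \emph{polar
extension} of the chart.

\begin{prop}\label{prop-simple}
The extension $L/K$ is separable. If $W=(\Ind_L^K\Lambda)^w$, then
$R^n\psi^w_\X(\Lambda)_\xi$ is isomorphic to $W$ if $n$ is even, and to
$\bigoplus_{v>0}W_v\otimes\theta_{v/2}$ if $n$ is odd.
\end{prop}
\begin{proof}
The case $n=0$ is clear, so let $n>0$. The functions $(x,u)$ map $\X$
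to the log smooth curve $\mathscr B=\Spec R[x,w^{\pm1}]/(wx^N-\pi)$.
This map is flat at $\xi$, and its fiber has a non-degenerate quadratic
singularity there. In particular, $n$ is even if $p=2$. By
\cite[XV.1.3.2]{SGA7}, the scheme $\X$ is \'etale locally given by
$Q(y)=b$, with $Q$ a split non-degenerate form and $b$ a function on an
\'etale neighbourhood in $\mathscr B$. Comparing the singular loci over
$\mathscr B$, we see that $b=0$ defines $\Spec\mathcal O_L$. Since $X$
is smooth, $L/K$ is separable.

Consider the projective quadric $Q(y)=by_0^2$ over $\mathscr B$. It is
smooth over $\mathscr B$ outside the vertices of the singular fibers.
By (N) and proper base change, $R\psi^w_\X(\Lambda)_\xi$ is the stalk
of $R\psi^w_{\mathscr B}$ applied to the direct image of $\Lambda$ from
this quadric. Up to constant subquotients, which $R\psi^w_{\mathscr B}$
kills, this direct image is $\Lambda_{b=0}[-n]$ if $n$ is even, and
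$j_!\cL_{1/2}(b)[1-n]$ if $n$ is odd \cite[XII, XV]{SGA7}. This settles
the even case.

Let $n$ be odd, and let $g$ be the Eisenstein polynomial of $x\in L$.
The function $g(x)/\pi$ is a regular parameter on $\mathscr B$ that
vanishes on $\Spec\mathcal O_L$. It thus equals $b$ up to a unit, and
units are squares. We must compute the wild part of $H^1(F)$, where
$$F=\{y^2=g(x)/\pi,\ |y|<1\}$$
is a double cover of $N'$ open discs. We use clusters of roots, as in
\cite{DDMM}. By (H), every subdisc that contains a root contains an odd
number of roots, namely a power of $p$. So the cover is bijective over
the forest spanned by the roots and the ends of the discs, and it
splits over the complementary discs. Hence $H^1(F)$ is the direct sum
of the groups $H^1$ of the residue curves over this forest.

Let $D$ be one of the discs in $\{|g|\leq|\pi|^{1+v}\}$, with a
coordinate $z$ centered at a root. The pro-$p$-group $G^v$ acts on its
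reduction by translations, and acts transitively on the roots in $D$.
So the roots reduce to a finite subgroup $A$ of $k$, and the residue
curve $F_D$ has an equation
$$y^2=\prod_{a\in A}(z-a)^q$$
with $q$ a power of $p$. For a subgroup $A_1\subset A$, the quotient
$F_D/A_1$ has genus $([A:A_1]-1)/2$. As the character of $A$ on
$H^1(F_D)$ is rational, it follows that $H^1(F_D)$ is the sum of the
non-trivial characters of $A$, each occurring once.

An element $\sigma$ that stabilizes $D$ acts by
$(z,y)\mapsto(\alpha z+\beta,\gamma y)$, where $\gamma^{\pm1}$
corresponds to $\theta_{v/2}(\sigma)$. If $\alpha\neq1$, then $\sigma$
fixes exactly one point of $A$ and no non-trivial character of $A$. If
$\alpha=1$, then $\beta\in A$ and $\gamma=\pm1$. The hyperelliptic
involution acts by $-1$, so in both cases
$$\mathrm{Tr}(\sigma\,|\,H^1(F_D))=
\theta_{v/2}(\sigma)\,(|A^\sigma|-1).$$
By (H), the sum of the representations $\Lambda[A]/\Lambda$ over all
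discs $D$ of level $v$ is $W_v$. All these representations have finite
image, so $H^1(F)\cong\bigoplus_vW_v\otimes\theta_{v/2}$.
\end{proof}

\subsection{The wild monodromy zeta function}
\begin{theorem}\label{thm-main}
Let $\X$ be an $sncd$-model with finitely many critical points, and
put $V_\xi=R^n\psi^w_\X(\Lambda)_\xi$. For every subscheme $Z$ of
$\X_s$, we have
$$[R\Gamma_c(Z,R\psi_\X(\Lambda))]=
\sum_{i\in I}\chi(E_i^o\cap Z)\,[\Ind_{K(N_i')}^K\Lambda]
+(-1)^n\sum_{\xi\in\Sigma\cap Z}[V_\xi]$$
in the Grothendieck group of representations of $G$. If $\X$ is
proper, then $P$ acts trivially on $H^i(X_{K^s},\Lambda)$ for
$i\neq n$, and $H^n(X_{K^s},\Lambda)^w=\bigoplus_{\xi\in\Sigma}V_\xi$.

For $\xi\in\Sigma\cap E_J^o$, put $r=|J|$ and $m=m_J$.
\begin{enumerate}
\item If $\xi$ is transversal and $m\geq2$, then, with $\kappa$ as in
\eqref{eq-kappa},
$$V_\xi\cong\cF_{m,\kappa(\xi)}(\Phi_\xi^{n-r})\otimes\theta_{r/2m}.$$
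If moreover $\Phi_\xi^{n-r}$ is tame, with constituents
$\cL_{\alpha_1},\ldots,\cL_{\alpha_\mu}$, then the constituents of
$V_\xi$ are the representations
$\Kl_m(\kappa(\xi)/\pi)\otimes\theta_{(2\alpha_i+r)/2m}$.
\item If $\xi$ is a Morse point and $m\geq2$, then
$$V_\xi\cong\Kl_m(\kappa(\xi)/\pi)\otimes\theta_{(n+1)/2m}.$$
\item If $\xi$ is simple and $r=1$, let $L$ be the polar extension and
$W=(\Ind_L^K\Lambda)^w$. Then $V_\xi\cong W$ for even $n$, and
$V_\xi\cong\bigoplus_vW_v\otimes\theta_{v/2}$ for odd $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The tame part is given by \cite[2.6.2]{Ni}, and the wild part is
located by Lemma \ref{lemm-support}. Point (1) follows from
Propositions \ref{prop-equal} and \ref{prop-mixed}. At a Morse point,
$\kappa$ has a non-degenerate quadratic singularity in $d=n+1-r$
variables. Then $\Phi_\xi^{d-1}$ is the character $\cL_{d/2}$
\cite[XV]{SGA7}, which gives (2). Point (3) is Proposition
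\ref{prop-simple}.
\end{proof}

We have $m=1$ only if $p=2$ and $\xi$ lies on a single component, of
multiplicity $2$. So the theorem covers all Morse points. In (1), if
$\kappa-\kappa(\xi)$ has an embedded resolution with multiplicities
prime to $p$, then $\Phi^{n-r}_\xi$ is tame by (N), and the $\alpha_i$
can be read off from \cite[2.6.2]{Ni}.

\begin{cor}\label{cor-closed}
Let $\X$ be a proper Morse model. Then \eqref{eq-closed} holds for
every lift $\sigma$ of $\varphi$ of pro-order prime to $p$. The
positive breaks of $H^n(X_{K^s},\Q_\ell)$ are the numbers $1/m_J$ for
$\emptyset\neq J\subset I_p$, where $J$ contributes with multiplicity
$m_J|\chi(E_J^*)|$.
\end{cor}
\begin{proof}
Let $\xi\in\Sigma\cap E_J^o$ and $m=m_J$. By Lemma \ref{lemm-count}, it
suffices to show that $V_\xi$ has break $1/m$ and that
\begin{equation}\label{eq-charpol}
\det(T-\sigma\,|\,V_\xi)=\frac{T^{m+m'}-1}{T^{m'}+(-1)^n}.
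\end{equation}
If $m=1$, then $p=2$ and $n$ is even. The polar extension is quadratic,
and its different has valuation $2$ by transversality. So $V_\xi$ is a
quadratic character of break $1$, on which $\sigma$ acts trivially.

Let $m\geq2$, and write $m=m'q$. We use the spectrum of $\sigma$ on a
representation of Swan conductor $1$, as determined in \cite[\S4]{KT}.
The element $\sigma$ cyclically permutes $m'$ subspaces of dimension
$q$. On each of them, $\sigma^{m'}$ has the eigenvalues $\eta\zeta$,
where $\zeta^{q+1}=1$, $\zeta\neq1$, and $\eta$ is a root of unity
whose order is prime to $p$ if $q>1$. Thus
$$\det(T-\sigma\,|\,V_\xi)=\frac{T^{m+m'}-\eta^{q+1}}{T^{m'}-\eta},
\qquad\eta^q=(-1)^m\theta_{(n+1)/2}(\sigma),$$
where the second equality compares constant terms. If $p$ is odd, then
$m$ is even and $\theta_{1/2}(\sigma)=-1$. If $p=2$, then
$\theta_{1/2}$ is trivial, and $m\equiv r\equiv n+1$ modulo $2$ because
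$d$ is even. In both cases $\eta^q=(-1)^{n+1}$. It follows that
$\eta=(-1)^{n+1}$ and $\eta^{q+1}=1$, which proves \eqref{eq-charpol}.
\end{proof}

\section{Saito's criterion in arbitrary dimension}\label{sec-saito}
\subsection{A numerical criterion for cohomological tameness}
From now on, $\X$ is a proper $sncd$-model. The following standard
computation extends \cite[3.1.1]{Ni} to all dimensions.

\begin{lemma}\label{lemm-euler}
We have $\chi(X)=\sum_{i\in I}N_i\chi(E_i^o)$.
\end{lemma}
\begin{proof}
Let $\tau\in K^0(\X)$ be the virtual tangent bundle of $\X/R$ minus
$\sum_j([\mathcal O(E_j)]-1)$. It restricts to $T_X$ on $X$. On $E_i$
it restricts to
$$[T_{E_i}]-\sum_{j\neq i}([\mathcal O(E_j)|_{E_i}]-1)
=[T_{E_i}(-\log(E_i\setminus E_i^o))].$$
The degrees of $c_n(\tau)$ on the generic and special fibers are equal.
\end{proof}

\begin{theorem}\label{thm-saito}
Assume that $\Sigma$ is finite. Then $(-1)^n\chi(E_i^o)\geq0$ for all
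$i\in I_p$, and
\begin{equation}\label{eq-dim}
\dim H^n(X_{K^s},\Q_\ell)^w=\sum_{i\in I_p}(N_i-N_i')\,|\chi(E_i^o)|.
\end{equation}
The following are equivalent:
\begin{enumerate}
\item $P$ acts trivially on the cohomology of $X$,
\item $\chi(E_i^o)=0$ whenever $p$ divides $N_i$,
\item $\Sigma$ is empty, so that $\X$ is log smooth.
\end{enumerate}
\end{theorem}
\begin{proof}
For $i\in I_p$, the form $\omega_{\{i\}}$ has finitely many zeros.
Their number, counted with positive multiplicities, is
$(-1)^n\chi(E_i^o)$. This proves the inequality and the equivalence of
(2) and (3). Taking dimensions in Theorem \ref{thm-main} and using
Lemma \ref{lemm-euler}, we obtain \eqref{eq-dim}. The cohomology is
tame outside degree $n$, so (1) and (2) are equivalent.
\end{proof}

\subsection{Some examples and counterexamples}\label{subsec-ex}
Let $\sigma$ be as in Corollary \ref{cor-closed}.
\begin{enumerate}
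\item Let $p=2$, and let $X$ be an elliptic curve of type $I_1^*$. There
are two components of multiplicity $2$, each with $\chi(E_i^o)=-1$.
Each form $\omega_{\{i\}}$ therefore has one zero, which is simple and
must be the point where the two components meet. So the model is Morse.
We find that $H^1$ is a Kloosterman representation of rank $2$, with
conductor exponent $3$, and that $\sigma$ has characteristic polynomial
$T^2+T+1$ on it.

\item No formula in terms of $\X_s$ alone can hold for all
$sncd$-models. Let $p$ be odd. The Morse model
$R[[x]]/(x^p(1+x)-\pi)$ has zeta function
$(T-1)^{-1}(T^{p-1}-1)^{-1}$. The valuation ring of a cyclic extension
of degree $p$ has the same special fiber, but its zeta function is
$(T-1)^{-p}$. Both are covered by Theorem \ref{thm-main}(3).

\item The finiteness of $\Sigma$ is needed in Theorem \ref{thm-saito}.
In a log smooth model with $n\geq1$, blow up a point of $E_i^o$ for
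some $i\in I_p$. The new component has multiplicity $N_i$, and its open
stratum has Euler characteristic $1$.
\end{enumerate}

\section{The trace formula}\label{sec-trace}
\subsection{A bound for the error term}
Let $s(X)$ be the rational volume of $X$, that is, the Euler
characteristic of the special fiber of a weak N\'eron model. Let
$\varepsilon(X)$ be the alternating trace of $\varphi$ on the tame
cohomology, minus $s(X)$. In \cite[\S4]{Ni}, Nicaise asks whether
$\varepsilon(X)$ vanishes for geometrically connected, cohomologically
tame varieties with a tame point, and how it relates to other measures
of wild ramification.

\begin{theorem}
If $X$ has a proper $sncd$-model with finitely many critical points,
then
$$0\leq(-1)^n\varepsilon(X)\leq
\frac{1}{p-1}\dim H^n(X_{K^s},\Q_\ell)^w.$$
The upper bound is attained if and only if every component that meets
$\Sigma$ has multiplicity $p$. In particular, $\varepsilon(X)=0$ if $X$
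is cohomologically tame.
\end{theorem}
\begin{proof}
By \cite[4.2.1]{Ni}, $\varepsilon(X)$ is the sum of $\chi(E_i^o)$ over
all $i\in I_p$ with $N_i'=1$. Compare this with \eqref{eq-dim}. For
$i\in I_p$ we have $N_i-N_i'\geq p-1$, with equality only if $N_i=p$.
\end{proof}

For finite $\Sigma$, we thus know the dimension of the wild part
without further hypotheses, but not always its character.

\begin{question}
Is there a description of $V_\xi$ at an arbitrary isolated critical
point that specializes to both (1) and (3) in Theorem \ref{thm-main}?
\end{question}

\begin{thebibliography}{DDMM}
\bibitem[AS]{AS} A.~Abbes and T.~Saito, Ramification of local fields
with imperfect residue fields, \emph{Amer. J. Math.} 124 (2002).
\bibitem[AC]{AC} N.~A'Campo, La fonction z\^eta d'une monodromie,
\emph{Comment. Math. Helv.} 50 (1975).
\bibitem[Be]{Be} V.~Berkovich, Vanishing cycles for formal schemes II,
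\emph{Invent. Math.} 125 (1996).
\bibitem[BCM]{BCM} F.~Beukers, H.~Cohen and A.~Mellit, Finite
hypergeometric functions, \emph{Pure Appl. Math. Q.} 11 (2015).
\bibitem[Ch]{Ch} P.-H.~Chuang, On the generalized arithmetic
Picard--Lefschetz formula, arXiv:2607.05757.
\bibitem[De]{De} P.~Deligne, Les corps locaux de caract\'eristique $p$,
limites de corps locaux de caract\'eristique $0$, in
\emph{Repr\'esentations des groupes r\'eductifs sur un corps local},
Hermann, 1984.
\bibitem[DDMM]{DDMM} T.~Dokchitser, V.~Dokchitser, C.~Maistret and
A.~Morgan, Arithmetic of hyperelliptic curves over local fields,
\emph{Math. Ann.} 385 (2023).
\bibitem[Ha]{Ha} S.~Hattori, Ramification theory and perfectoid spaces,
\emph{Compos. Math.} 150 (2014).
\bibitem[Hu]{Hu} R.~Huber, \emph{\'Etale cohomology of rigid analytic
varieties and adic spaces}, Vieweg, 1996.
\bibitem[Il1]{Il1} L.~Illusie, Autour du th\'eor\`eme de monodromie
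locale, \emph{Ast\'erisque} 223 (1994).
\bibitem[Il2]{Il2} L.~Illusie, An overview of the work of K.~Fujiwara,
K.~Kato, and C.~Nakayama on logarithmic \'etale cohomology,
\emph{Ast\'erisque} 279 (2002).
\bibitem[Il3]{Il3} L.~Illusie, Around the Thom--Sebastiani theorem,
\emph{Manuscripta Math.} 152 (2017).
\bibitem[Kato]{Kato} K.~Kato, Logarithmic structures of
Fontaine--Illusie, in \emph{Algebraic analysis, geometry, and number
theory}, Johns Hopkins Univ. Press, 1989.
\bibitem[KS]{KS} K.~Kato and T.~Saito, On the conductor formula of
Bloch, \emph{Publ. Math. IH\'ES} 100 (2004).
\bibitem[Ka1]{Ka1} N.~Katz, \emph{Gauss sums, Kloosterman sums, and
monodromy groups}, Ann. of Math. Stud. 116, 1988.
\bibitem[Ka2]{Ka2} N.~Katz, \emph{Exponential sums and differential
equations}, Ann. of Math. Stud. 124, 1990.
\bibitem[KT]{KT} N.~Katz and P.~H.~Tiep, Monodromy groups of Kloosterman
and hypergeometric sheaves, \emph{Geom. Funct. Anal.} 31 (2021).
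\bibitem[Na]{Na} C.~Nakayama, Nearby cycles for log smooth families,
\emph{Compos. Math.} 112 (1998).
\bibitem[Ni]{Ni} J.~Nicaise, Geometric criteria for tame ramification,
arXiv:0910.3812.
\bibitem[Or]{Or} F.~Orgogozo, Modifications et cycles proches sur une
base g\'en\'erale, \emph{Int. Math. Res. Not.} (2006).
\bibitem[RL]{RL} A.~Rojas-Le\'on, Local convolution of $\ell$-adic
sheaves on the torus, \emph{Math. Z.} 274 (2013).
\bibitem[Sa]{Sa} T.~Saito, Vanishing cycles and geometry of curves over
a discrete valuation ring, \emph{Amer. J. Math.} 109 (1987).
\bibitem[Sc1]{Sc1} P.~Scholze, Perfectoid spaces,
\emph{Publ. Math. IH\'ES} 116 (2012).
\bibitem[Sc2]{Sc2} P.~Scholze, \'Etale cohomology of diamonds,
arXiv:1709.07343.
\bibitem[SGA7]{SGA7} P.~Deligne and N.~Katz, \emph{Groupes de monodromie
en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340, 1973.
\bibitem[Sm]{Sm} A.~Smeets, Logarithmic good reduction, monodromy and
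the rational volume, \emph{Algebra Number Theory} 11 (2017).
\bibitem[Vi]{Vi} I.~Vidal, Th\'eorie de Brauer et conducteur de Swan,
\emph{J. Algebraic Geom.} 13 (2004).
\bibitem[Wi]{Wi} J.-P.~Wintenberger, Le corps des normes de certaines
extensions infinies de corps locaux; applications,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 16 (1983).
\end{thebibliography}
\end{document}
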